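\documentclass{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\U}{{\mathcal U}}

\title{Can you tell your location from the heat invariants?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wyman and Xi proved that, for a generic metric on a closed manifold of dimension at least two, a point $x$ is determined by its pointwise counting function
\[
N_x(\lambda)=\sum_{\lambda_j\le\lambda}|e_j(x)|^2.
\]
We give a short proof of this theorem. An explicit conformal perturbation, built from $\cos s+\cos 2s$, makes one of two consecutive heat invariants large at each point of a given ball while leaving a second ball untouched. A Baire category argument does the rest. The proof uses no wave equation, stationary phase, or transversality.
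\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemannian manifold of dimension $n$ without boundary. Choose an orthonormal basis $e_1,e_2,\ldots$ of $L^2(M)$ with
\[
\Delta_g e_j=-\lambda_j^2e_j,\qquad \lambda_j\ge0.
\]
Kac \cite{Kac66} asked how much of a shape can be recovered from its frequencies $\lambda_j$. In the \emph{echolocation} problem of Wyman and Xi \cite{WX23}, the shape is known and the unknown is a point $x\in M$. The data are the values of the pointwise counting function
\[
N_x(\lambda)=\sum_{\lambda_j\le\lambda}|e_j(x)|^2,
\]
which records how loudly each frequency sounds when $M$ is struck at $x$.

\begin{question}[\cite{WX23}]\label{question}
Does $N_x$ determine $x$ up to an isometry of $(M,g)$?
\end{question}

The answer depends on the metric. Wang, Wyman, and Xi \cite{WWX23} showed that a closed surface on which $N_x$ is independent of $x$ is homogeneous. In the negative direction, Dixon, Miah, Safronov, Snyder, Vakaryuk, and Wyman \cite{DMS26} found a counterexample for the Dirichlet problem on a triangle. Fan, Kong, and Xi \cite{FKX26} then found closed counterexamples among lens spaces and hyperbolic surfaces.

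The main theorem of \cite{WX23} says that such examples are exceptional, and our purpose is to give a simple proof of it. Write $\G$ for the space of smooth Riemannian metrics on $M$ with the $C^\infty$ topology. This is a Baire space, and a subset is \emph{residual} if it contains a countable intersection of open dense sets.

\begin{theorem}[{\cite[Theorem 1.3]{WX23}}]\label{thm: main}
Let $M$ be a compact smooth manifold without boundary, of dimension $n\ge2$. The metrics for which $N_x\ne N_y$ for all distinct $x,y\in M$ form a residual subset of $\G$.
\end{theorem}

The original proof, the only one we know of in the literature, differentiates the wave kernel with respect to the metric. It shows that the derivative is nonzero using Hadamard's parametrix and stationary phase in $3n+1$ variables. It then applies the implicit function theorem and Sard's theorem to $(2n+1)$-parameter families of metrics.

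We work instead with the heat invariants $a_k(g,x)$, which are polynomials in the jet of the metric. Given two disjoint balls, we multiply the metric near the first by $e^h$, where
\[
h(z)=\mu^{1-2m}(\cos\mu z_1+\cos2\mu z_1),\qquad \mu\gg1.
\]
This is a small change in $C^{2m-2}$. However, $a_m$ and $a_{m+1}$ involve more derivatives than that, and they respond to two independent combinations of the cosines. The cosines never vanish together, so at every point of the first ball one of these invariants becomes larger than it is anywhere on the second. All pairs of points from the two balls are thus separated at once, and there are no dimensions to count.

\begin{remark}
Several of the ideas have earlier sources. Wyman and Xi already use a rapidly oscillating conformal factor, as a test function for the linearized wave kernel, and they observe that $a_1$ is determined by $N_x$ \cite[\S\S3, 6]{WX23}. Adding a small, fast oscillation is the classical way to show that a generic smooth function is nowhere analytic \cite{Mor54,Dar73}. The leading terms of the heat invariants are known \cite{OPS88,BGO90,Avr91}, and Lemma \ref{lem: conformal} below is a form of that knowledge, for which we include a direct proof. Theorem \ref{thm: main} also has a geometric forerunner in Sunada's result that a generic metric has no nontrivial local isometries \cite{Sun85}. Our contribution is the use of two frequencies and two heat invariants in place of transversality.
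\end{remark}

\subsection{Structure of the paper}
Section \ref{sec: audible} states the textbook description of the heat expansion, which is the only result we quote for the proof. In Section \ref{sec: main} we deduce Theorem \ref{thm: main} from a lemma on conformal changes, and in Section \ref{sec: lemma} we prove that lemma. Section \ref{sec: further} notes two extensions and a question that the argument leaves open.

\section{Audible quantities from the heat kernel}\label{sec: audible}

In the terminology of \cite{WX23}, a function of $x$ is \emph{audible} if it is determined by $N_x$. The diagonal of the heat kernel is an example, since
\[
\sum_j e^{-t\lambda_j^2}|e_j(x)|^2=\int_\R e^{-t\lambda^2}\,dN_x(\lambda),\qquad t>0.
\]
Its expansion for small $t$ is due to Minakshisundaram and Pleijel \cite{MP49}. For part (1) below, see \cite[Chapters 1 and 4]{Gil95}. For the expansion and part (2), see \cite[Chapter III.E]{BGM71} or \cite[Chapter 3]{Ros97}.

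\begin{proposition}\label{prop: heat}
For each $x\in M$ there is an asymptotic expansion
\[
(4\pi t)^{n/2}\sum_j e^{-t\lambda_j^2}|e_j(x)|^2\sim 1+\sum_{k\ge1}a_k(g,x)\,t^k,\qquad t\to0^+,
\]
whose coefficients have the following properties.
\begin{enumerate}
\item In every chart, $a_k(g,\cdot)$ is given by the same polynomial, depending only on $n$ and $k$, in the entries $g^{ij}$ of the inverse metric and the derivatives $\partial^\alpha g_{ij}$ with $|\alpha|\ge1$. In each monomial, the orders of the derivatives add up to $2k$.
\item Let $w$ be geodesic normal coordinates centered at $x$, and write $dV_g=\Theta(w)\,dw$. Then $a_k(g,x)=u_k(0)$, where $u_0=\Theta^{-1/2}$ and
\begin{equation}\label{eq: recursion}
u_j(w)=\Theta(w)^{-1/2}\int_0^1\tau^{j-1}\big(\Theta^{1/2}\Delta_gu_{j-1}\big)(\tau w)\,d\tau,\qquad j\ge1.
\end{equation}
\end{enumerate}
\end{proposition}

The coefficients of an asymptotic expansion are unique, so each $a_k$ is audible. By (1), $a_k$ is continuous on $\G\times M$, and $a_k(g,x)$ depends only on the germ of $g$ at $x$. Every germ occurs on some closed manifold. We may therefore use $a_k$, together with (1) and (2), for metrics on $\R^n$ as well.

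Proposition \ref{prop: heat} also holds on the circle, where Theorem \ref{thm: main} is false. The hypothesis $n\ge2$ will enter through a constant computed in Section \ref{sec: lemma}.

\section{Proof of Theorem \ref{thm: main}}\label{sec: main}

\subsection{A conformal change formula}
We need to know how $a_k(e^hg,x)$ depends on the highest derivatives of $h$. The following lemma is proved in Section \ref{sec: lemma}.

\begin{lemma}\label{lem: conformal}
Let $n\ge2$ and $k\ge1$. There is a constant $c_k\ne0$ with the following property. Fix a metric $g$ and a chart with coordinates $z$. Then for all smooth real functions $h$,
\[
a_k(e^hg,\cdot)=c_ke^{-kh}\Delta_g^kh+E_k(h),
\]
where $E_k(h)$ is a finite sum of terms
\begin{equation}\label{eq: error}
b(z)\,e^{qh}\,\partial^{\alpha_1}h\cdots\partial^{\alpha_p}h,\qquad p\ge0,\quad 1\le|\alpha_i|<2k,\quad \sum_i|\alpha_i|\le2k.
\end{equation}
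The smooth functions $b$, the integers $q$, and the multi-indices $\alpha_i$ do not depend on $h$.
\end{lemma}

\subsection{Separating two compact sets}
For disjoint compact sets $K,L\subset M$, let $\U(K,L)$ be the set of $g\in\G$ with the following property: for every $x\in K$ and $y\in L$, there is some $k\ge1$ with $a_k(g,x)\ne a_k(g,y)$.

\begin{proposition}\label{prop: separation}
If $K$ lies in a coordinate chart, then $\U(K,L)$ is open and dense in $\G$.
\end{proposition}

\begin{proof}
The complement of $\U(K,L)$ is the projection to $\G$ of the closed set
\[
\{(g,x,y)\in\G\times K\times L: a_k(g,x)=a_k(g,y)\text{ for all }k\}.
\]
This projection is closed because $K\times L$ is compact. Hence $\U(K,L)$ is open.

For density, fix $g\in\G$ and an integer $m\ge1$. Since $m$ is arbitrary, it suffices to approximate $g$ in the $C^{2m-2}$ norm by elements of $\U(K,L)$. Let $z=(z_1,\ldots,z_n)$ be the coordinates of the chart. Choose a smooth cutoff $\chi$, equal to $1$ near $K$, whose support lies in the chart and misses $L$. For $\mu\ge1$, put
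\[
f(s)=\cos s+\cos2s,\qquad h(z)=\mu^{1-2m}\chi(z)f(\mu z_1),\qquad g_\mu=e^hg,
\]
with $h=0$ outside the chart. Then
\begin{equation}\label{eq: h bounds}
\partial^\alpha h=O(\mu^{|\alpha|+1-2m})
\end{equation}
for each $\alpha$, so $g_\mu\to g$ in $C^{2m-2}$ as $\mu\to\infty$. We show that $g_\mu\in\U(K,L)$ for large $\mu$.

Let $k\in\{m,m+1\}$. By \eqref{eq: h bounds}, a term \eqref{eq: error} is bounded on $K$ by a constant times
\[
1\quad\text{if }p=0,\qquad \mu^{(2k-1)+(1-2m)}\quad\text{if }p=1,\qquad \mu^{2k+2(1-2m)}\quad\text{if }p\ge2.
\]
Each of these is at most $\mu^{2k-2m}$. On $K$ we also have $e^{-kh}=1+O(\mu^{-1})$ and
\[
\Delta_g^kh=\mu^{2k+1-2m}(g^{11})^kf^{(2k)}(\mu z_1)+O(\mu^{2k-2m}).
\]
Lemma \ref{lem: conformal} therefore gives, uniformly on $K$,
\begin{equation}\label{eq: asymptotics}
a_k(g_\mu,\cdot)=\mu^{2k-2m}\Big(\mu\,c_k\,(g^{11})^kf^{(2k)}(\mu z_1)+O(1)\Big).
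\end{equation}

Now $(-1)^kf^{(2k)}(s)=\cos s+4^k\cos2s$. If this vanished for both $k=m$ and $k=m+1$, we would have $\cos s=\cos2s=0$, contradicting $\cos2s=2\cos^2s-1$. By periodicity, there is $\delta>0$ such that
\[
\max\big(|f^{(2m)}(s)|,\,|f^{(2m+2)}(s)|\big)\ge\delta\qquad\text{for all }s\in\R.
\]
Since $c_m$ and $c_{m+1}$ are nonzero and $g^{11}$ has a positive lower bound on $K$, \eqref{eq: asymptotics} shows that
\[
|a_m(g_\mu,x)|+|a_{m+1}(g_\mu,x)|\to\infty\qquad\text{as }\mu\to\infty,
\]
uniformly for $x\in K$. Near $L$ we have $g_\mu=g$, so at points $y\in L$ the same sum is bounded independently of $y$ and $\mu$. Thus for large $\mu$, every $x\in K$ is distinguished from every $y\in L$ by $a_m$ or by $a_{m+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}
Choose countably many closed coordinate balls whose interiors form a base for the topology of $M$. Let $\mathcal R$ be the intersection of the sets $\U(K,L)$ over all disjoint pairs $K,L$ of these balls. By Proposition \ref{prop: separation}, $\mathcal R$ is a countable intersection of open dense sets.

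Let $g\in\mathcal R$ and $x\ne y$. One of the pairs satisfies $x\in K$ and $y\in L$, so $a_k(g,x)\ne a_k(g,y)$ for some $k$. As $a_k$ is audible, $N_x\ne N_y$. \qed

\section{Proof of Lemma \ref{lem: conformal}}\label{sec: lemma}

Rotational symmetry determines the top-order term up to the constant $c_k$, and a single example shows that $c_k\ne0$.

\subsection{The terms of top order}
In Proposition \ref{prop: heat}(1), the monomials with only one differentiated factor add up to
\[
\sum_{i,j}\sum_{|\alpha|=2k}A^{ij}_\alpha(g)\,\partial^\alpha g_{ij},
\]
where the $A^{ij}_\alpha$ are universal polynomials in the entries of the inverse matrix. All other monomials involve only derivatives of order less than $2k$. Replace $g$ by $e^hg$ and apply the Leibniz rule. A derivative of $h$ of order $2k$ arises only from the term $e^hg_{ij}\partial^\alpha h$ in $\partial^\alpha(e^hg_{ij})$ with $|\alpha|=2k$. Hence
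\begin{equation}\label{eq: top order}
a_k(e^hg,\cdot)=\sum_{|\alpha|=2k}B_\alpha(e^hg)\,\partial^\alpha h+\text{terms of the form \eqref{eq: error}},
\end{equation}
where $B_\alpha(G)=\sum_{i,j}A^{ij}_\alpha(G)G_{ij}$ for a positive definite matrix $G$.

To identify the $B_\alpha$, regard $G$ as a constant metric on $\R^n$, and let $P$ be a homogeneous polynomial of degree $2k$. The derivatives of $e^PG$ of orders $1,\ldots,2k-1$ vanish at the origin, so
\begin{equation}\label{eq: flat}
a_k(e^PG,0)=\sum_{|\alpha|=2k}B_\alpha(G)\,\partial^\alpha P.
\end{equation}
For $P(z)=(\xi\cdot z)^{2k}/(2k)!$, the right side is
\[
\sigma(G,\xi):=\sum_{|\alpha|=2k}B_\alpha(G)\,\xi^\alpha.
\]
The left side does not depend on the choice of linear coordinates. We may choose them so that $G$ becomes the identity $I$ and $\xi$ becomes $(|\xi|_G,0,\ldots,0)$, where $|\xi|_G^2=\sum G^{ij}\xi_i\xi_j$. By homogeneity in $\xi$,
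\begin{equation}\label{eq: symbol}
\sigma(G,\xi)=c_k|\xi|_G^{2k},\qquad\text{where } c_k:=\sigma\big(I,(1,0,\ldots,0)\big).
\end{equation}
Thus the sum in \eqref{eq: top order} has the same coefficients as the top-order part of $c_ke^{-kh}\Delta_g^kh$. The lower-order part of the latter consists of terms \eqref{eq: error} with $p=1$. This proves the formula in the lemma.

\subsection{A radial example}
It remains to show that $c_k\ne0$. Write $\Delta_0$ for the Euclidean Laplacian, and take $g=e^{|z|^{2k}}I$ on $\R^n$. By \eqref{eq: flat} and \eqref{eq: symbol},
\begin{equation}\label{eq: first way}
a_k(g,0)=c_k\,\Delta_0^k|z|^{2k}.
\end{equation}
The constant $\Delta_0^k|z|^{2k}$ is positive, because $\Delta_0|z|^{2l}=2l(2l+n-2)|z|^{2l-2}$ for $l\ge1$.

We now compute $a_k(g,0)$ a second time, from the recursion \eqref{eq: recursion}. Write $z=\rho\omega$ with $\omega\in S^{n-1}$. Then $g=dr^2+\rho^2e^{\rho^{2k}}d\omega^2$, where
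\[
r=\int_0^\rho e^{s^{2k}/2}\,ds=\rho\Big(1+\frac{\rho^{2k}}{2(2k+1)}+O(\rho^{2k+1})\Big).
\]
So $w=r\omega$ are geodesic normal coordinates at the origin, and
\[
\Theta=\Big(\frac{\rho\,e^{\rho^{2k}/2}}{r}\Big)^{n-1}=1+\frac{(n-1)k}{2k+1}\,|w|^{2k}+O(|w|^{2k+1}).
\]
Consequently,
\[
u_0=1+\kappa|w|^{2k}+O(|w|^{2k+1}),\qquad \kappa=-\frac{(n-1)k}{2(2k+1)}.
\]

Suppose that $u_{j-1}$ equals a constant plus $Q+O(|w|^{d+1})$, where $Q$ is a homogeneous polynomial of degree $d\ge2$. Since $u_{j-1}$ is smooth and $g$ is Euclidean at the origin, $\Delta_gu_{j-1}=\Delta_0Q+O(|w|^{d-1})$. Since $\Theta(0)=1$, the recursion gives
\[
u_j=\frac{\Delta_0Q}{j+d-2}+O(|w|^{d-1}).
\]
Applying this successively for $j=1,\ldots,k$, with $d=2k-2j+2$, we obtain
\[
a_k(g,0)=u_k(0)=\frac{\kappa\,\Delta_0^k|w|^{2k}}{(2k-1)(2k-2)\cdots k}.
\]
Comparison with \eqref{eq: first way} yields
\[
c_k=\kappa\,\frac{(k-1)!}{(2k-1)!}=-(n-1)\,\frac{k\cdot k!}{(2k+1)!},
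\]
which is nonzero for $n\ge2$. This completes the proof of Lemma \ref{lem: conformal}. \qed

\section{Further directions}\label{sec: further}

\subsection{Conformal classes}
The approximating metrics in Proposition \ref{prop: separation} are conformal to $g$. The same proof therefore shows that the conclusion of Theorem \ref{thm: main} holds for a residual set of metrics within each conformal class.

\subsection{Manifolds with boundary}
Suppose that $M$ has a smooth boundary, with Dirichlet or Neumann conditions. The expansion in Proposition \ref{prop: heat} remains valid at each interior point, with the same coefficients (see \cite{MS67}). Taking the balls and the cutoff $\chi$ in the interior, we find that for a residual set of metrics, distinct interior points have distinct counting functions.

\subsection{Finitely many audible quantities}
Wyman and Xi \cite[\S7]{WX23} expect that $2n+1$ audible quantities suffice to embed $M$ in Euclidean space for a generic metric. The argument above does not give such a bound, since the index $m$ grows with the required accuracy of approximation. The heat invariants $a_1,\ldots,a_{2n+1}$ are natural candidates.

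\end{document}
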